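\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{A closed formula for the Jordan form of the Fr\'echet derivative\\ of a matrix function, and its Diophantine exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noferini reduced the Jordan canonical form of the Fr\'echet derivative of a matrix function to the ranks of certain integer Toeplitz matrices, and asked for these ranks. They depend on two Jordan block sizes $m,n$, a local degree $d$ and an exponent $\ell$. We give a closed formula for them. It is exact for $\ell\le2$, on an explicit region that contains all large rank drops, and, for each fixed $d$, for all but $o(\min(m,n))$ values of $\ell$. We also show that exceptions exist for every $d\ge2$, and that for $\ell=3$ they correspond precisely to the solutions of a family of Pell equations. Any case not covered by the formula is decided by a single explicit matrix with $\ell$ rows.
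\end{abstract}

\section{Motivation and statement of the problem}

Let $\F$ be an algebraically closed field of characteristic zero, $f\in\F[w]$, and $W$ a square matrix over $\F$. The Fr\'echet derivative of $f$ at $W$ sends a matrix $E$ to the coefficient of $\varepsilon$ in $f(W+\varepsilon E)$. It is represented by $p(W^T\otimes I,I\otimes W)$, where $p(x,y)=(f(x)-f(y))/(x-y)$. N. Higham \cite[Research Problem 3.11]{Higham} asked for its Jordan canonical form (JCF).

V. Noferini \cite{Noferini} answered this question one pair of Jordan blocks $J_m(\lambda)$, $J_n(\mu)$ at a time. For $\lambda\ne\mu$ his answer is a closed formula \cite[Theorem 4.4]{Noferini}. For $\lambda=\mu$ and $\deg f\ge2$, let $d\ge1$ be the multiplicity of $\lambda$ as a root of $f'(w)-f'(\lambda)$, and put
\[
D=d+1,\qquad h(x,y)=\frac{x^D-y^D}{x-y},\qquad H=h\bigl(J_m(0)\otimes I_n,\ I_m\otimes J_n(0)\bigr).
\]
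The pair then contributes the Jordan blocks of $f'(\lambda)I+H$ \cite[Theorem 4.9]{Noferini}. The rank of $H^\ell$ is the sum of the ranks of Toeplitz matrices $R_k$, $d\ell<k<m+n$, whose entries are coefficients of $h^\ell$ \cite[Definition 4.10, Theorem 4.12]{Noferini}. Beyond a sufficient condition for a rank drop, these ranks are not determined in \cite{Noferini}. Problem 4.19 there asks when some $R_k$ is rank deficient, and by how much. This is our subject.

The case $d=1$ is the classical one of a Kronecker sum \cite{Roth}. For $\ell=1$, F. Jonsson Kling and S. Lundqvist \cite{JKL} evaluated the determinants of the square matrices $R_k$, and decided when multiplication by $h$ has maximal rank on $\F[x,y]/\langle x^m,y^m\rangle$. We know of no determination of the ranks for $d,\ell\ge2$.

Our starting point is that all the ranks are governed by the \emph{syzygy gap} $\delta_\ell$ of $x^m,y^n,h^\ell$, a nonnegative integer that we recall in Section \ref{sec:prelim}. In particular, the number of Jordan blocks of size $s$ of $H$ is
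\begin{equation}\label{eq:blocks}
\mathfrak n_s=\frac{d^2}{2}+\frac{2\delta_s^2-\delta_{s-1}^2-\delta_{s+1}^2}{4}.
\end{equation}
The closed formula that we propose for $\delta_\ell$ is
\begin{equation}\label{eq:star}
\delta_\ell^*=\begin{cases}\Delta_\ell&\text{if }\Delta_\ell\ge0,\\ (m+n+d\ell)\bmod2&\text{if }\Delta_\ell<0,\end{cases}
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta_\ell=\max\Bigl\{\,|m-n|-d\ell,\quad d\ell-m-n,\quad D-\ell-\min_{\substack{i,j\in\Z\\ i+j+\ell\ \mathrm{odd}}}\bigl(|m-Di|+|n-Dj|\bigr)\Bigr\}.
\end{equation}
The minimum is read off from the Euclidean divisions of $m$ and $n$ by $D$. For a given $d$, we call $(m,n,\ell)$ \emph{exceptional} if $\delta_\ell\ne\delta_\ell^*$. One would hope that no triple is exceptional. This is false, but it is nearly true. We prove the following.

\begin{itemize}
\item[(i)] The formula is exact whenever $\Delta_\ell\ge-1$, and whenever $\delta_\ell>\min(d,\ell)$. It is also exact if $m=n$ and $\ell$ is even (Theorem \ref{thm:formula}).
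\item[(ii)] When $\Delta_\ell<0$, the gap is given by the rank of one explicit integer matrix with $\ell$ rows and at most $\ell+1$ columns, however large $m,n,d$ are (Theorem \ref{thm:test}).
\item[(iii)] There are no exceptions for $\ell\le2$, and those for $\ell=3$ are parametrized by Pell equations (Theorem \ref{thm:pell}). This solves \cite[Problem 4.19]{Noferini} for $\ell\le3$. Exceptions exist for every $d\ge2$ (Corollary \ref{cor:every}).
\item[(iv)] For fixed $d$ and arbitrary $m\le n$, only $o(m)$ values of $\ell$ are exceptional (Theorem \ref{thm:rare}). Hence \eqref{eq:blocks} and \eqref{eq:star} give all but $o(m)$ of the numbers $\mathfrak n_s$.
\end{itemize}
We do not obtain a list of the exceptions for $\ell\ge4$.

Several ideas come from elsewhere. Syzygy gaps are due to C. Han \cite{Han}, and the shape of \eqref{eq:Delta} follows her formula in characteristic $p$ (see also \cite{Teixeira}), with the substitution $x\mapsto x^D$, $y\mapsto y^D$ in place of the Frobenius map. The bound $\delta_\ell\le d$ below is of the kind that P. Monsky \cite{Monsky} derived from Mason's theorem. Sorting exponents by residue classes is used for power sums in \cite{JKL}. The last step in the proof of (iv) adapts a Noetherian argument of J. Bell, D. Ghioca and T. Tucker \cite{BGT}; see also \cite{Petsche}.

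Section \ref{sec:prelim} expresses the ranks through $\delta_\ell$. Section \ref{sec:formula} proves (i) and (ii), Section \ref{sec:exc} proves (iii) and (iv), and Section \ref{sec:concl} lists what remains open.

\section{Simplifying preliminaries}\label{sec:prelim}

The matrices $H$ and $R_k$ have integer entries, so we may take $\F=\C$. We write $a_+=\max(a,0)$, $h(z)=h(z,1)$ and $h(z)^\ell=\sum_{i\in\Z}\gamma_iz^i$. A triple $(m,n,\ell)$ is \emph{interior} if
\[
|m-n|<d\ell<m+n .
\]
The matrix $H$ represents multiplication by $h$ on the graded ring $\mathcal R=\C[x,y]/\langle x^m,y^n\rangle$. For $m\le n$, the matrix $R_k$ represents multiplication by $h^\ell$ from $\mathcal R_t$ to $\mathcal R_{t+d\ell}$, where $t=m+n-1-k$.

The syzygies of $x^m,y^n,h^\ell$ form the graded module
\[
\M_\ell=\{(A,B)\in\C[x,y]^2:\ x^m\mid A,\ \ y^n\mid B,\ \ h^\ell\mid A+B\}.
\]

\begin{lemma}[\cite{Han}, {\cite[Proposition 2.2 and its proof]{Teixeira}}]\label{lem:han}
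The module $\M_\ell$ is free, with a homogeneous basis $\sigma_i=(A_i,B_i)$, $i=1,2$, of degrees $\nu_1\le\nu_2$ satisfying $\nu_1+\nu_2=m+n+d\ell$. With $\delta_\ell:=\nu_2-\nu_1$,
\[
\dim\mathcal R/\langle h^\ell\rangle=mn-\tfrac14\bigl((m+n-d\ell)^2-\delta_\ell^2\bigr).
\]
\end{lemma}

Thus $\delta_\ell\equiv m+n+d\ell\pmod2$. In a degree $t<\nu_2$, the module $\M_\ell$ has dimension $(t-\nu_1+1)_+$. In particular,
\begin{equation}\label{eq:nu}
\dim[\M_\ell]_\nu=\lfloor\delta_\ell/2\rfloor\qquad\text{for}\qquad\nu:=\lfloor(m+n+d\ell)/2\rfloor-1 .
\end{equation}
The form $A_1B_2-A_2B_1$ is nonzero, has degree $m+n+d\ell$, and is divisible by each of $x^m$, $y^n$ and $h^\ell$. Therefore
\begin{equation}\label{eq:det}
A_1B_2-A_2B_1=c\,x^my^nh^\ell,\qquad c\in\C\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:ranks}
For $\ell\ge0$ we have $\rank H^\ell=\frac14\bigl((m+n-d\ell)^2-\delta_\ell^2\bigr)$, and \eqref{eq:blocks} holds for $s\ge1$. If $m\le n$ and $(m,n,\ell)$ is interior, then $R_k$ falls short of full rank by exactly
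\begin{equation}\label{eq:drop}
\Bigl(\frac{\delta_\ell}{2}-\Bigl|k-\frac{m+n+d\ell}{2}\Bigr|\Bigr)_+ .
\end{equation}
In particular, some $R_k$ is then rank deficient if and only if $\delta_\ell\ge2$.
\end{proposition}

\begin{proof}
The rank formula restates Lemma \ref{lem:han}, and $\mathfrak n_s=\rank H^{s-1}-2\rank H^s+\rank H^{s+1}$.

Let $k_0=(m+n+d\ell)/2$. Since $R_k$ and $R_{2k_0-k}$ are transposes of each other up to flips \cite[Proposition 4.11]{Noferini}, we may assume $k\ge k_0$. Then $t=m+n-1-k$ satisfies $2t+d\ell\le m+n-2$. Hence $\dim\mathcal R_t\le\dim\mathcal R_{t+d\ell}$, and the rank drop is $\dim\ker R_k$. Moreover $t<m$ and $t+d\ell<\min(\nu_2,m+n)$. So $(A,B)\mapsto(A+B)/h^\ell$ identifies $[\M_\ell]_{t+d\ell}$ with $\ker R_k$. Its dimension is $(t+d\ell-\nu_1+1)_+=(\delta_\ell/2-k+k_0)_+$.
\end{proof}

\begin{lemma}\label{lem:toeplitz}
Let $(m,n,\ell)$ be interior and $g=\lfloor(m+n-d\ell)/2\rfloor$. Then $0\le m-g\le d\ell$. If $g=0$, or if the matrix $(\gamma_{m-g+i-j})_{i,j=0}^{g-1}$ is nonsingular, then $\delta_\ell\le1$.
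\end{lemma}

\begin{proof}
The inequalities follow from $|m-n|<d\ell$. Let $(A,B)\in[\M_\ell]_\nu$ and write $A+B=h^\ell w$, where $w$ is a form of degree $g-1$. The coefficient of $x^sy^{\nu-s}$ in $A+B$ vanishes for $\nu-n<s<m$, a range that contains $m-g,\dots,m-1$. The hypothesis forces $w=0$. Then $A=-B$ is divisible by $x^my^n$ and has degree $\nu<m+n$, so it is zero. Now use \eqref{eq:nu}.
\end{proof}

\section{The closed formula}\label{sec:formula}

\subsection{Structured case: Full solution}

\begin{theorem}\label{thm:formula}
Let $m,n,d\ge1$ and $\ell\ge0$.
\begin{enumerate}
\item If $\Delta_\ell\ge0$, then $\delta_\ell=\Delta_\ell$.
\item If $\Delta_\ell<0$, then $(m,n,\ell)$ is interior and $\delta_\ell\le-\Delta_\ell\le\ell$.
\item If $(m,n,\ell)$ is interior, then $\delta_\ell\le d$. If in addition $\ell$ is even, then $\delta_\ell\le|m-n|$.
\end{enumerate}
\end{theorem}

By parity, a triple is therefore exceptional if and only if $\Delta_\ell<0$ and $\delta_\ell\ge2$. This gives claim (i) of the introduction. It also shows that there are no exceptions if $d=1$, or if $d=2$ and $m+n$ is odd. In these cases \eqref{eq:blocks} and \eqref{eq:star} give the entire JCF.

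\begin{example}
The rank drops in \cite[Examples 4.15, 4.17, 4.18]{Noferini} occur at $(m,n,d,\ell)=(4,4,4,1)$, $(4,8,3,2)$ and $(6,6,2,1)$. Each has $\Delta_\ell=2$, attained at $(i,j)=(1,1)$, $(1,2)$ and $(2,2)$ respectively. For $m=n=d=4$ we obtain $(\delta_0,\dots,\delta_3)=(0,2,0,4)$, and \eqref{eq:blocks} returns $\mathfrak n_1=10$ and $\mathfrak n_2=3$.
\end{example}

To prove the theorem, call a nonzero homogeneous element of $\M_\ell$ \emph{primitive} if it is not the product of a linear form and an element of $\M_\ell$.

\begin{lemma}\label{lem:primitive}
Let $\sigma\in\M_\ell$ be primitive and put $\theta(\sigma)=m+n+d\ell-2\deg\sigma$. If $\theta(\sigma)\ge0$, then $\delta_\ell=\theta(\sigma)$. Otherwise $\delta_\ell\le-\theta(\sigma)$.
\end{lemma}

\begin{proof}
If $\deg\sigma<\nu_2$, then $\sigma$ is a multiple of $\sigma_1$, and by primitivity a scalar one. So $\theta(\sigma)=\delta_\ell$. If $\deg\sigma\ge\nu_2$, then $\theta(\sigma)\le-\delta_\ell\le0$.
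\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We first show that $\Delta_\ell=\theta(\sigma)$ for a primitive $\sigma$. The elements $(x^mh^\ell,0)$, $(0,y^nh^\ell)$ and $(x^my^n,-x^my^n)$ are primitive and account for the first two terms of \eqref{eq:Delta}. For $i+j+\ell$ odd, put
\[
e=\frac{i+j+\ell-1}{2},\qquad \nu_{ij}=De+(m-Di)_++(n-Dj)_+ .
\]
Direct substitution gives
\begin{equation}\label{eq:nuij}
m+n+d\ell-2\nu_{ij}=D-\ell-|m-Di|-|n-Dj| .
\end{equation}
By the triangle inequality, \eqref{eq:nuij} is at most $|m-n|-d\ell$ if $|i-j|\ge\ell+1$, and at most $d\ell-m-n$ if $i+j\le\ell-1$. So we only need a primitive element of degree $\nu_{ij}$ when $|i-j|<\ell<i+j$.

In that case $\{0,\dots,e-j\}$ and $\{i,\dots,e\}$ are nonempty and disjoint, with $\ell+1$ elements in total. Hence there is a nonzero form $F=\sum c_sX^sY^{e-s}$, supported on their union and divisible by $(X-Y)^\ell$. By the Vandermonde determinant, a nonzero form divisible by $(X-Y)^k$ has at least $k+1$ terms. So all $\ell+1$ coefficients $c_s$ are nonzero. Write $F=A+B$, where $A$ collects the terms with $s\ge i$. Then $A$ has $X$-order exactly $i$, $B$ has $Y$-order exactly $j$, and $Y\nmid A$, $X\nmid B$. If a linear form $L$ divided both $A$ and $B$, then $F/L$ would have at most $(e-i)+(e-j)=\ell-1$ terms and be divisible by $(X-Y)^{\ell-1}$. This is impossible, so $A$ and $B$ are coprime.

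Now
\[
\sigma=x^{(m-Di)_+}y^{(n-Dj)_+}\bigl(A(x^D,y^D),\,B(x^D,y^D)\bigr)
\]
lies in $\M_\ell$ and has degree $\nu_{ij}$. Only $x$ and $y$ can be common linear factors of its components. If $x$ is one, then $m>Di$, the first component has $x$-order exactly $m$, and $\sigma/x\notin\M_\ell$. The same holds for $y$. So $\sigma$ is primitive.

Lemma \ref{lem:primitive} now gives item 1 and the bound $\delta_\ell\le-\Delta_\ell$. If $\Delta_\ell<0$, the first two terms of \eqref{eq:Delta} are negative, so the triple is interior. Two opposite corners $(i,j)$ of a unit lattice square containing $(m/D,n/D)$ have $i+j+\ell$ odd, and their taxicab distances to that point add up to $2$. So the minimum in \eqref{eq:Delta} is at most $D$, and $\Delta_\ell\ge-\ell$. This proves item 2.

For item 3, note that $\mathcal D=h\,x\,\partial/\partial x$, acting on both components, maps $\M_\ell$ to itself and raises degrees by $d$. If $\delta_\ell>d$, then $\mathcal D\sigma_1$ is a multiple of $\sigma_1$. Hence $A_1\partial_xB_1=B_1\partial_xA_1$, and the forms $A_1,B_1$ are linearly dependent over $\C$. If both are nonzero, then $\nu_1\ge m+n$. Otherwise $\nu_1\ge\min(m,n)+d\ell$. For an interior triple, either inequality contradicts $2\nu_1\le m+n+d\ell$.

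Finally let $\ell$ be even. If $m=n$, the Toeplitz matrix in Lemma \ref{lem:toeplitz} has the nonnegative symbol $|h(e^{\mathrm i\phi})|^\ell$. It is positive definite, so $\delta_\ell=0$ by parity. If $m<n$, multiplication by $x^{n-m}$ maps $\M_\ell$ into the module of the interior triple $(n,n,\ell)$, whose generators have degree $n+d\ell/2$. Thus $\nu_1\ge m+d\ell/2$, which means $\delta_\ell\le n-m$.
\end{proof}

\begin{remark}
If $d\ell\le n-m$, item 1 gives $\nu_1=m+d\ell$. In the proof of Proposition \ref{prop:ranks}, the forms $(A+B)/h^\ell$ are then the multiples of $x^m$, which vanish in $\mathcal R$. So every $R_k$ has full rank, and only interior triples matter for \cite[Problem 4.19]{Noferini}.
\end{remark}

\subsection{Remaining case: An exact test}

For an interior triple, let
\[
\Sigma=\{0,\dots,\nu-n\}\cup\{m,\dots,\nu\},\qquad \Sigma_r=\Sigma\cap(r+D\Z),\qquad q_r(t)=\prod_{s\in\Sigma_r}(t-s),
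\]
where $0\le r<D$. The two intervals are disjoint. Their cardinalities $\alpha=\nu-n+1$ and $\beta=\nu-m+1$ are nonnegative, and $\alpha+\beta\in\{d\ell,d\ell-1\}$. Hence
\begin{equation}\label{eq:deficit}
\sum_r(\ell-|\Sigma_r|)\in\{\ell,\ell+1\}.
\end{equation}
Let $\Pi_\ell$ be the space of polynomials in $t$ of degree less than $\ell$, and let $\W\subseteq\Pi_\ell$ be spanned by the polynomials $t^iq_r(t)$ with $0\le i<\ell-|\Sigma_r|$.

\begin{theorem}\label{thm:test}
If $(m,n,\ell)$ is interior and $\Delta_\ell\le1$, then $|\Sigma_r|\le\ell$ for all $r$, and
\[
\lfloor\delta_\ell/2\rfloor=\ell-\dim\W .
\]
In particular, a triple is exceptional if and only if $\Delta_\ell<0$ and $\W\ne\Pi_\ell$.
\end{theorem}

By \eqref{eq:deficit}, $\dim\W$ is the rank of a matrix with $\ell$ rows and $\ell$ or $\ell+1$ columns. Together with parity, it determines $\delta_\ell$.

\begin{proof}
Suppose that $|\Sigma_r|>\ell$. As $\alpha,\beta\le D\ell$, the set $\Sigma_r$ meets both intervals. Write $\nu=r+r'+D\nu'$ with $0\le r'<D$, and put $i=\lceil(m-r)/D\rceil$, $j=\lceil(n-r')/D\rceil$. Then $r+Du\in\Sigma$ exactly when $0\le u\le\nu'-j$ or $i\le u\le\nu'$. So $|\Sigma_r|>\ell$ means $i+j+\ell-1\le2\nu'$. If $i+j+\ell$ is even, we increase $i$ by one, which preserves this inequality. Since $(m-Di)_+\le r$ and $(n-Dj)_+\le r'$, we get $\nu_{ij}\le\nu$. Then \eqref{eq:nuij} gives $\Delta_\ell\ge2$, a contradiction.

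The map $(A,B)\mapsto(A+B)(z,1)$ identifies $[\M_\ell]_\nu$ with the space of polynomials $F=\sum_{s\in\Sigma}c_sz^s$ divisible by $h(z)^\ell$. Define functionals on $\Pi_\ell$ by $L_r(q)=\sum_{s\in\Sigma_r}c_sq(s)$. For a $D$th root of unity $\zeta$,
\[
\Bigl(z\frac{\mathrm d}{\mathrm dz}\Bigr)^iF\,\Big|_{z=\zeta}=\sum_r\zeta^rL_r(t^i).
\]
So $h(z)^\ell$ divides $F$ if and only if $\sum_r\zeta^rL_r=0$ for all such $\zeta\ne1$, that is, if and only if $L_0=\dots=L_d$. As $|\Sigma_r|\le\ell$, the map $(c_s)_{s\in\Sigma_r}\mapsto L_r$ is injective, and its image is the annihilator of the multiples of $q_r$ in $\Pi_\ell$. Thus $[\M_\ell]_\nu$ is isomorphic to the annihilator of $\W$, and \eqref{eq:nu} concludes the proof.
\end{proof}

\section{The exceptional triples}\label{sec:exc}

\subsection{Small powers: Full solution}

Let $U_0=1$, $U_1=2\tau$ and $U_{i+1}=2\tau U_i-U_{i-1}$ be the Chebyshev polynomials of the second kind.

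\begin{theorem}\label{thm:pell}
No triple with $\ell\le2$ is exceptional. For $m\le n$, the triple $(m,n,3)$ is exceptional if and only if there are integers $\tau\ge2$ and $i\ge1$ such that
\begin{equation}\label{eq:pellfamily}
D=U_i(\tau),\qquad m=\tau D-\frac{D+1-U_{i-1}(\tau)}{2},\qquad n=m+D+1 .
\end{equation}
In that case $\delta_3=2$ and $\delta_3^*=0$.
\end{theorem}

In particular, the total number of Jordan blocks of $H$, and the numbers $\mathfrak n_1$ and $\mathfrak n_2$, are now explicit for all $m,n,d$.

\begin{example}
For $\tau=2$ and $i=1$ we get $(m,n,d)=(6,11,3)$. Here $\Sigma=\{0,1\}\cup\{6,\dots,12\}$, and the classes with fewer than three elements are $\{1,9\}$, $\{6,10\}$ and $\{7,11\}$. Their polynomials are indeed dependent:
\[
(t-1)(t-9)-4(t-6)(t-10)+3(t-7)(t-11)=0 .
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:pell}]
We may assume $d\ge2$, $m\le n$ and $\Delta_\ell<0$, so that $\ell\ge1$ and $\alpha\le\beta$. We use Theorem \ref{thm:test} and \eqref{eq:deficit}. If some $\Sigma_r$ is empty, then $\W=\Pi_\ell$. This always happens for $\ell=1$. For $\ell=2$, if no $\Sigma_r$ is empty then two of them are singletons, and again $\W=\Pi_2$.

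Let $\ell=3$. If some $\Sigma_r$ is a singleton $\{s\}$, then $\W$ contains all elements of $\Pi_3$ that vanish at $s$. It also contains another $q_{r'}$, which does not vanish at $s$. So $\W=\Pi_3$. We are left with the case where $\W$ is spanned by three or four quadratics. We call the root set $\{a,b\}$, $a<b$, of such a quadratic a \emph{pair} of \emph{width} $b-a$. All widths are multiples of $D$.

Consider two pairs $\{s,s+\omega\}$ and $\{s+\eta,s+\eta+\omega\}$ of the same width, with $\eta>0$, and put $c=s+(\omega+\eta)/2$. Their quadratics differ by $2\eta(t-c)$. So the quadratic of a third pair $\{a,b\}$ lies in their span if and only if it takes the same value at $c$, that is,
\begin{equation}\label{eq:pencil}
4(c-a)(b-c)=(b-a)^2-(a+b-2c)^2=\omega^2-\eta^2 .
\end{equation}
If $b-a=\omega$, this forces $a\in\{s,s+\eta\}$. Hence three distinct pairs of equal width are independent.

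\emph{Case $\alpha\ge D$.} Every class meets both intervals, so each pair has one element in each. The smaller elements of any two pairs differ by less than $D$, and so do the larger ones. Hence two widths differ by at most $D$. Among any three pairs, two have the same width $\omega$, with $0<\eta<D$, and we may assume that the third has width $\omega\pm D$. For width $\omega-D$, the middle term of \eqref{eq:pencil} is at most $(\omega-D)^2<\omega^2-\eta^2$. For width $\omega+D$, the inequalities $b-(s+\omega)<D$ and $s+\eta-a<D$ give $\eta-D<a-s<0$. So $|a+b-2c|=|2(a-s)+D-\eta|<D$, and the middle term exceeds $\omega^2$. Thus \eqref{eq:pencil} fails and $\W=\Pi_3$.

\emph{Case $\alpha<D$.} Write $\alpha=D-u$ and $\beta=2D-v$, so that $u\ge1$ and $u+v\in\{3,4\}$. If $v\le0$, every class has at least two elements in the second interval. All pairs then have width $D$, and $\W=\Pi_3$.

Let $v\ge1$. The classes of $-u,\dots,-1$ miss the first interval, and the classes of $m+D-v,\dots,m+D-1$ meet the second interval just once. No class is a singleton, so these two groups of classes are disjoint. The first group gives $u$ pairs of width $D$. The second gives $v$ pairs whose larger elements are consecutive and avoid the class of $-1$. These pairs therefore share the width $\tau D$, where $\tau=\lceil m/D\rceil$.

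If $u\ge3$ or $v\ge3$, there are three pairs of equal width. The same is true if $v=2$ and $\tau=1$. If $v=2$ and $\tau\ge2$, take $\omega=\tau D$, $\eta=1$ and a third pair of width $D$. Then \eqref{eq:pencil} fails, because $\tau^2D^2-1>D^2$. In all these cases $\W=\Pi_3$.

There remains $(u,v)=(2,1)$. Here $n-m=\beta-\alpha=D+1$, and disjointness means that $m=\tau D-\rho$ with $2\le\rho\le D-1$. The two pairs of width $D$ have $s=\tau D-2$ and $\eta=1$. The third pair has $b=m+D-1$ and $a=b-\tau D$. Put $E=2(b-c)=D+1-2\rho$, so that $E\le D-3$. Condition \eqref{eq:pencil} becomes $E(2\tau D-E)=D^2-1$. It forces $E>0$, and it is the Pell equation
\begin{equation}\label{eq:pell}
D^2-2\tau DE+E^2=1 .
\end{equation}
The map $(E,D)\mapsto(2\tau E-D,E)$ preserves \eqref{eq:pell}. If $0<E<D$, then $2\tau E-D=(E^2-1)/D$ lies in $[0,E)$, so iteration ends at $(0,1)$. Hence the solutions with $0<E<D$ are $(U_{i-1}(\tau),U_i(\tau))$, $i\ge1$. They satisfy $E\le D-3$ exactly when $\tau\ge2$. This gives \eqref{eq:pellfamily}.

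Conversely, assume \eqref{eq:pellfamily} and put $E=U_{i-1}(\tau)$. By \eqref{eq:pell}, $D+E$ is odd, so $\rho=(D+1-E)/2$ is an integer in $[2,D-1]$. The triple is interior, $m+n+3d$ is even, and $(u,v)=(2,1)$. For $i',j'\in\Z$ with $i'+j'$ even, $|m-Di'|+|n-Dj'|\ge|D+1-D(j'-i')|\ge D-1$. So $\Delta_3<0$. The computation above gives $\dim\W=2$, whence $\delta_3=2$.
\end{proof}

\begin{corollary}\label{cor:every}
For every $d\ge2$ there is an exceptional triple.
\end{corollary}

\begin{proof}
For odd $d$, take $i=1$ and $\tau=D/2$ in \eqref{eq:pellfamily}. For even $d$, take $\ell=m=D+1$ and $n=d\ell+d$. Then $\Delta_\ell<0$, $\nu=n$ and $\Sigma=\{0\}\cup\{D+1,\dots,\nu\}$. The coefficient of $z^D$ in $h(z)^{-\ell}=(1-z)^\ell(1-z^D)^{-\ell}$ is $\ell-\binom{\ell}{D}=0$. So if $w$ is the truncation of this series to degree $d$, then $w\,h(z)^\ell$ is supported on $\Sigma$. By \eqref{eq:nu}, $\delta_\ell\ge2$.
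\end{proof}

\begin{example}
For $d=2$ this gives $(m,n,\ell)=(4,10,4)$, which arises for $f(w)=w^3$ at $W=J_4(0)\oplus J_{10}(0)$. Theorem \ref{thm:formula} and Lemma \ref{lem:toeplitz} supply the other gaps: $(\delta_0,\dots,\delta_8)=(6,4,2,0,2,0,0,0,2)$. So $H$ has Jordan blocks of sizes $7,6,6,5,4,4,4,4$. Without the exception the sizes would be $7,6,6,5,5,4,4,3$.
\end{example}

\begin{remark}
Restrict to $\ell=3$, $n=m+D+1$ and $D<m\le2D$. Then a rank drop occurs, for some $m$, precisely when $d=3,14,55,208,\dots$, the numbers $U_i(2)-1$. This set is not eventually periodic. So the answer to \cite[Problem 4.19]{Noferini} cannot be expressed by finitely many linear inequalities and congruences to fixed moduli in $m,n,d$. Allowing the quotients and remainders of $m,n$ on division by $d$ or $D$ does not help, since the quotients are bounded here.
\end{remark}

\subsection{Large powers: Exceptions are rare}

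Throughout this subsection $d$ is fixed. A \emph{run} of length $L$ is a set of $L$ interior triples with the same $m,n$ and consecutive values of $\ell$.

\begin{theorem}\label{thm:rare}
\begin{enumerate}
\item For every $\varepsilon>0$ there is $L_0=L_0(d,\varepsilon)$ such that every run of length $L\ge L_0$ contains at most $\varepsilon L$ triples with $\delta_\ell\ge2$. In particular, for $m\le n$ the number of exceptional $\ell$ is $o(m)$ as $m\to\infty$, uniformly in $n$.
\item There is $\ell_0=\ell_0(d)$ such that, for each $\ell\ge\ell_0$, only finitely many pairs $(m,n)$ make $(m,n,\ell)$ exceptional.
\end{enumerate}
\end{theorem}

For $m\le n$, the interior values of $\ell$ form a single run of length $2m/d+O(1)$. Item 1 and \eqref{eq:blocks} thus have the following consequence.

\begin{corollary}
Let $m\le n$. For all but $o(m)$ sizes $s$, the number $\mathfrak n_s$ is given by \eqref{eq:blocks} with $\delta^*$ in place of $\delta$. For all but $o(m)$ sizes $s$ with $n-m<ds<n+m$,
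\[
\mathfrak n_s=\frac{d^2}{2}\quad\text{if $d$ is even},\qquad\mathfrak n_s=\frac{d^2-(-1)^{m+n+s}}{2}\quad\text{if $d$ is odd}.
\]
\end{corollary}

The proof of the theorem needs two lemmas. The first excludes rank drops near the end of a long run. For $g=2$ it is a log-concavity statement of the kind proved in \cite{OR}.

\begin{lemma}\label{lem:edge}
For each $g\ge1$ and all sufficiently large $\ell$, we have $\det(\gamma_{b+i-j})_{i,j=0}^{g-1}>0$ for every $0\le b\le d\ell$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples $(b,\ell)$ with $\ell\to\infty$. Since $\gamma_i=\gamma_{d\ell-i}$, we may assume $b\le d\ell/2$. Passing to a subsequence, either $b$ is constant or $b\to\infty$.

If $b$ is constant, we use $\gamma_i\sim\ell^i/i!$ for fixed $i\ge0$. The determinant divided by $\ell^{gb}$ tends to $\det\bigl(1/(b+i-j)!\bigr)=\prod_{i=0}^{g-1}i!/(b+i)!>0$, a contradiction.

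If $b\to\infty$, let $Y$ be the random variable with $\Pr(Y=j)=p_j=\rho^j/h(\rho)$ for $0\le j\le d$. Choose $\rho\in(0,1]$ so that $\mathbb EY=b/\ell$. We have $p_0\ge1/D$, $p_1\ge\rho/D$ and $\Pr(Y\ne0)\le d\rho$. So $\mathbb EY$ and $\Var Y$ are both comparable to $\rho$, with constants depending only on $d$. Thus $V:=\ell\Var Y$ is comparable to $b$, and $V\to\infty$.

Let $\psi$ be the characteristic function of $Y-b/\ell$. As $\mathbb E|Y-b/\ell|^3\le d\Var Y$, Lyapunov's theorem gives $\psi(t/\sqrt V)^\ell\to e^{-t^2/2}$. The inequality $|\psi(\phi)|^2\le1-2p_0p_1(1-\cos\phi)$ gives $|\psi(t/\sqrt V)|^\ell\le e^{-ct^2}$ for $|t|\le\pi\sqrt V$, with $c=c(d)>0$. The $k$th Fourier coefficient of $\psi^\ell$ is $\rho^{b+k}\gamma_{b+k}/h(\rho)^\ell$. By Heine's formula for Toeplitz determinants, our determinant is therefore a positive multiple of
\[
V^{g^2/2}\int_{[-\pi,\pi]^g}\prod_j\psi(\phi_j)^\ell\prod_{i<j}|e^{\mathrm i\phi_i}-e^{\mathrm i\phi_j}|^2\,\mathrm d\phi .
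\]
Substitute $\phi_j=t_j/\sqrt V$. By dominated convergence this quantity tends to
\[
\int_{\mathbb R^g}\prod_je^{-t_j^2/2}\prod_{i<j}(t_i-t_j)^2\,\mathrm dt>0,
\]
again a contradiction.
\end{proof}

For a triple $\xi=(m,n,\ell)$, write $\xi+k=(m,n,\ell+k)$ and $\delta(\xi)=\delta_\ell$. The second lemma says that all later rank drops are algebraic conditions on a fixed number of parameters, independent of the size of $\xi$.

\begin{lemma}\label{lem:noether}
There are a Noetherian ring $\mathcal A$, ideals $\mathcal I_{e,k}\subseteq\mathcal A$ for $0\le e\le d$ and $k\ge0$, and a homomorphism $\pi_\xi:\mathcal A\to\C$ for each interior triple $\xi$, such that
\[
\delta(\xi+k)\ge2\iff\pi_\xi(\mathcal I_{\delta(\xi),k})=0\qquad\text{for all }k\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be interior, so that $e=\delta(\xi)\le d$. With the operator $\mathcal D=hx\,\partial/\partial x$ used earlier, write $\mathcal D\sigma_i=\sum_jC_{ij}\sigma_j$. Each $C_{ij}$ is zero or a form of degree $d+\nu_i-\nu_j\le2d$. Set $x=z$ and $y=1$. The vectors $\mathbf a=(A_1,A_2)^T$ and $\mathbf f=(A_1+B_1,A_2+B_2)^T$ both solve
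\[
\mathbf v'=G\mathbf v,\qquad G=\frac{C(z)}{z\,h(z)} .
\]
At each of the $d$ simple roots $\zeta$ of $h(z)$, expand
\[
G=\sum_{j\ge0}G_j(z-\zeta)^{j-1},\qquad\mathbf f=\sum_{i\ge0}\mathbf f_i(z-\zeta)^{\ell+i}.
\]
The entries of $G_j$ are linear functions of the coefficients of $C$, and these functions do not depend on $\xi$. By \eqref{eq:det}, $\mathbf a(\zeta)$ and $\mathbf f_0$ are linearly independent. The differential equation gives $G_0\mathbf a(\zeta)=0$ and $G_0\mathbf f_0=\ell\mathbf f_0$, so $G_0^2=\ell G_0$. It also gives $((\ell+i)I-G_0)\mathbf f_i=\sum_{j=1}^iG_j\mathbf f_{i-j}$, and hence
\begin{equation}\label{eq:rec}
\mathbf f_i=\frac{iI+G_0}{i(\ell+i)}\sum_{j=1}^iG_j\mathbf f_{i-j}\qquad(i\ge1).
\end{equation}

Take indeterminates standing for $\ell$, for the $4(2d+1)$ coefficients of $C$, and for the $2d$ entries of the vectors $\mathbf f_0$ at the roots $\zeta$. Let $\mathcal A$ be the polynomial ring over $\C$ in them, localized by inverting $\ell+i$ for all $i\ge1$. It is Noetherian. Let $\pi_\xi$ be evaluation at the data of $\xi$. By \eqref{eq:rec}, every entry of every $\mathbf f_i$ is the image under $\pi_\xi$ of an element of $\mathcal A$ that does not depend on $\xi$.

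By \eqref{eq:nu}, $\delta(\xi+k)\ge2$ if and only if $\M_{\ell+k}\subseteq\M_\ell$ contains a nonzero element $P_1\sigma_1+P_2\sigma_2$, where the forms $P_1,P_2$ have degrees
\[
\lfloor(dk+e)/2\rfloor-1\qquad\text{and}\qquad\lfloor(dk-e)/2\rfloor-1 .
\]
(A form of negative degree is zero.) Membership in $\M_{\ell+k}$ means that $(P_1,P_2)\sum_i\mathbf f_i(z-\zeta)^i$ vanishes to order $k$ at each $\zeta$. This is a homogeneous linear system for the coefficients of $P_1,P_2$. Its matrix is the image under $\pi_\xi$ of a matrix over $\mathcal A$ that depends only on $e$ and $k$. Let $\mathcal I_{e,k}$ be generated by the minors of the latter whose order is the number of unknowns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
Call a set of interior triples \emph{thick} if, for some $\varepsilon>0$, it occupies a proportion at least $\varepsilon$ of arbitrarily long runs. For a finite set $K$ of nonnegative integers, put
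\[
\Omega_K=\{\xi\text{ interior}:\ \delta(\xi+k)\ge2\text{ for all }k\in K\}.
\]
Item 1 says that $\Omega_{\{0\}}$ is not thick. Suppose that it is.

If $\Omega_K$ is thick, then so is $\Omega_{K\cup(K+q)}$ for some $q\ge1$. Indeed, if $\Omega_K$ has at least $\varepsilon L$ points in a run of length $L$, then at least $\varepsilon L/2-1$ of the differences between successive points are at most $2/\varepsilon$. So one value $q\le2/\varepsilon$ occurs a positive proportion of the time in arbitrarily long runs. Finally, $\xi,\xi+q\in\Omega_K$ implies $\xi\in\Omega_{K\cup(K+q)}$.

We obtain sets $K_0=\{0\}$ and $K_{i+1}=K_i\cup(K_i+q_i)$ with every $\Omega_{K_i}$ thick. For each $e\le d$, the ascending chain of ideals $\sum_{k\in K_i}\mathcal I_{e,k}$ stabilizes. By Lemma \ref{lem:noether}, the sets $\Omega_{K_i}$ stabilize too. So there are $K\ni0$ and $q\ge1$ such that $\Omega_K=\Omega_{K\cup(K+q)}$ is thick. Consequently, if $\xi\in\Omega_K$ and $\xi+q$ is interior, then $\xi+q\in\Omega_K$.

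A thick set contains triples with arbitrarily large $\ell$. Start from such a triple and add $q$ for as long as the result stays interior. We reach interior triples with $\ell$ arbitrarily large, $\delta_\ell\ge2$ and $m+n-d\ell\le dq$. This contradicts Lemmas \ref{lem:toeplitz} and \ref{lem:edge}, applied to the finitely many $g\le dq/2$. Item 1 follows.

For item 2, choose $\ell_0\ge D$ so that the conclusion of Lemma \ref{lem:edge} holds for all $g\le D$ and $\ell\ge\ell_0$. Fix $\ell\ge\ell_0$. Every interior triple then has $\Delta_\ell\le0$, so Theorem \ref{thm:test} applies to it. It can be written as $(m+jD,n+jD,\ell)$, where $j\ge0$ and $(m,n,\ell)$ is one of the finitely many interior triples with $m+n-d\ell\le2D$. As $j$ varies, the first interval of $\Sigma$ stays fixed and the second is translated by $jD$. So the coefficients of the $t^iq_r$ are polynomials in $j$. At $j=0$ we have $\delta_\ell\le1$ by Lemma \ref{lem:toeplitz}, so $\W=\Pi_\ell$. Hence some $\ell\times\ell$ minor of the coefficient matrix is a nonzero polynomial in $j$, and $\W=\Pi_\ell$ for all but finitely many $j$.
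\end{proof}

\section{Conclusions and future outlook}\label{sec:concl}

At equal eigenvalues, the JCF of the Fr\'echet derivative is given by \eqref{eq:blocks} and \eqref{eq:star}, apart from a sparse set of exceptions. At an exception, $\rank H^\ell$ differs from the predicted value by at most $\min(d,\ell)^2/4$, and Theorem \ref{thm:test} computes the difference. The Pell equations at $\ell=3$ show that a complete list of exceptions must involve Diophantine conditions. Our proof of Theorem \ref{thm:rare} gives no explicit rate, and we leave the following questions open.

\begin{problem}
Is $\delta_\ell=2$ at every exceptional triple? Is there an exceptional triple with $m=n$? For fixed $d$, is the number of exceptional triples finite?
\end{problem}

A negative answer to the second question would make the closed formula exact at every nonderogatory matrix. By Theorems \ref{thm:formula} and \ref{thm:pell}, only odd $\ell\ge5$ remain to be examined there.

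\begin{thebibliography}{99}

\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, The dynamical Mordell--Lang problem for Noetherian spaces. \emph{Funct. Approx. Comment. Math.} 53 (2015); arXiv:1401.6659.

\bibitem{Han} C. Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}. Ph.D. thesis, Brandeis University, 1991.

\bibitem{Higham} N. J. Higham, \emph{Functions of Matrices: Theory and Computation}. SIAM, Philadelphia, 2008.

\bibitem{JKL} F. Jonsson Kling and S. Lundqvist, On maximal rank properties for symmetric polynomials in an equigenerated monomial complete intersection. arXiv:2601.15978 (2026).

\bibitem{Monsky} P. Monsky, Mason's theorem and syzygy gaps. \emph{J. Algebra} 303:373--381 (2006).

\bibitem{Noferini} V. Noferini, The Jordan canonical form of the Fr\'echet derivative of a matrix function and the bivariate Jordan problem. arXiv preprint (December 2025), version of 6 May 2026.

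\bibitem{OR} A. M. Odlyzko and L. B. Richmond, On the unimodality of high convolutions of discrete distributions. \emph{Ann. Probab.} 13:299--306 (1985).

\bibitem{Petsche} C. Petsche, On the distribution of orbits in affine varieties. \emph{Ergodic Theory Dynam. Systems} 35 (2015); arXiv:1401.3425.

\bibitem{Roth} W. E. Roth, On direct product matrices. \emph{Bull. Amer. Math. Soc.} 40:461--468 (1934).

\bibitem{Teixeira} P. Teixeira, Syzygy gap fractals---I. Some structural results and an upper bound. \emph{J. Algebra} 350 (2012); arXiv:1008.0583.

\end{thebibliography}
\end{document}
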